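# Sharp dissipation of information in Gaussian relay chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Polyanskiy and Wu proved that the mutual information across $n$ power-constrained Gaussian relays is $O(\log\log n/\log n)$. We show that, in dimension $d$ and with power $P$ per hop, the optimum is
$$\frac{P}{8\log n}\Big(\log\log n+\log\frac{8e\tau_d}{P}+o(1)\Big),$$
where $\tau_d$ is the kissing number of $\mathbb R^d$. We find the sharp constants for total variation and for the correlation with a Gaussian or bounded source. We also determine the optimal mutual information up to universal constants for all $n\ge2$, $d$ and $P$. The main tool is a converse, valid for arbitrary channels, that extracts from any $n$-hop chain a one-hop code with maximal error probability about $1/n$.

## 1. The problem and previous results

Consider a Markov chain
$$W\to X_1\to Y_1\to\cdots\to X_n\to Y_n,\qquad Y_k=X_k+Z_k,\qquad \mathbb E|X_k|^2\le P,$$
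with independent noises $Z_k\sim N(0,I_d)$. The encoder $W\to X_1$ and the relays $Y_k\to X_{k+1}$ are arbitrary Markov kernels. In the notation of [1], $P=dE$. Put
$$C_n(d,P)=\sup I(W;Y_n),\qquad T(W;Y)=\mathrm{TV}(P_{WY},P_W\times P_Y),$$
$$\rho^2(W|Y)=\sup_g\rho^2(W,g(Y))=\frac{\operatorname{Var}\mathbb E[W|Y]}{\operatorname{Var}W}.$$

Logarithms are natural, $h$ is the binary entropy, and $Q$ is the standard Gaussian tail. The symbols $\lesssim,\gtrsim,\asymp$ hide universal constants. Throughout,
$$L=\log n,\qquad s=\frac{P}{8L}.$$

**Previous bounds.** Polyanskiy and Wu [1, Theorem 1] give
$$T(W;Y_n)\lesssim \frac PL,\qquad I(W;Y_n)\lesssim \frac{dP\log L}{L}.$$
They also show that $\rho^2(W|Y_n)\to0$, at rate $O(1/L)$ for finitely valued $W$ and $O(\log L/L)$ for sub-Gaussian $W$. For scalar Gaussian $W$, on–off signalling attains these orders in $n$. Tracking constants in their recursion gives $T\le(\frac12+o(1))P/L$.

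Calmon, Polyanskiy and Wu [2] reproved the rate for mutual information through a nonlinear data processing inequality. Optimizing and iterating their Theorem 1 gives
$$C_n(1,P)\le\big(\tfrac34+o(1)\big)P\log L/L.$$
They also showed that no nontrivial inequality of this kind holds in infinite dimension. Their stated asymptotics for the one-step loss should be read up to a constant factor in the exponent, since the factor $1/8$ in their on–off example is not carried through.

For peak power constraints, see [3]. For discrete channels, Niesen, Fragouli and Tuninetti [4] identified the limit at fixed blocklength with a zero-error rate and studied blocklengths of order $\log n$. Further bounds appear in [5].

To my knowledge, neither the sharp constants in the theorem of [1] nor its correct dependence on $d$ and $P$ were known.

## 2. New results

Call a subset of $\mathbb R^d$ *separated* if distinct points are at distance at least $1$. The kissing number $\tau_d$ is the largest size of a separated subset of the unit sphere. For example, $\tau_1=2$, $\tau_2=6$ and $\tau_3=12$.

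**Theorem 1 (sharp constants).** Fix $P>0$ and let $n\to\infty$.

**(a)** For fixed $d$,
$$C_n(d,P)=\frac{P}{8\log n}\Big(\log\log n+\log\frac{8e\tau_d}{P}+o(1)\Big).$$

**(b)** Uniformly in $d$,
$$\sup T(W;Y_n)=(1+o(1))\frac{P}{4\log n}.$$

**(c)** Fix a real source $W$ of mean $0$ and variance $1$. Let $w^*$ be the nonincreasing rearrangement of $|W|$ on $(0,1)$. Uniformly in $d$,
$$\frac{1-o(1)}{s}\Big(\int_0^s w^*\Big)^2\le\sup\rho^2(W|Y_n)\le(1+o(1))\int_0^s (w^*)^2 .$$
In particular, the supremum is asymptotic to $\dfrac{P\log\log n}{4\log n}$ for Gaussian $W$, and to $\dfrac{P\|W\|_\infty^2}{8\log n}$ for bounded $W$.

Define the *packing entropy*
$$\mathcal H_d(u)=\sup\{H(U):\ U\text{ has finite separated support in }\mathbb R^d,\ \mathbb E|U|^2\le u\}.$$
Let $\nu_d$ be the optimal sphere-packing density of $\mathbb R^d$ divided by the volume of a ball of diameter $1$.

**Theorem 2 (growing dimension and power).** If $n\to\infty$, $d=o(\log n)$ and $P\ge n^{-o(1)}$, then
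$$C_n(d,P)=(1+o(1))\,\mathcal H_d\Big(\frac{P}{8\log n}\Big).$$
In dimension one,
$$\mathcal H_1(u)=\min_{t>0}\Big\{tu+\log\sum_{k\in\mathbb Z}e^{-tk^2}\Big\}.$$
If $d$ is fixed, $P/\log n\to\infty$ and $P\le n$, then
$$C_n(d,P)=\frac d2\log\frac{\pi eP}{4d\log n}+\log\nu_d+o(1).$$

**Theorem 3 (all parameters).** Let $F_d(u)=d\log(1+u)+u\log(1+1/u)$. For all $n\ge2$, $d\ge1$ and $P>0$,
$$C_n(d,P)\asymp\min\Big\{P,\ F_d\Big(\frac{P}{d+\log n}\Big)\Big\}.$$

For $d\le L$ and $1/n\le P\le L$, this reads
$$C_n\asymp\frac PL\Big(d+\log\frac LP\Big).$$
Thus the product $d\cdot\log\log n$ in [1] becomes a sum. With $P=dE$ and $E$ fixed, $C_n\to0$ if and only if $d=o(\sqrt{\log n})$. With $P$ fixed, $C_n\to0$ if and only if $d=o(\log n)$.

### A theorem for arbitrary channels

Let $K$ be a channel between standard Borel spaces, with a measurable input cost $c\ge0$ that vanishes somewhere. Assume that
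$$C(P)=\sup\{I(X;Y):\mathbb Ec(X)\le P\}$$
is finite for every $P$. Let $C_n(P)$ be the supremum of $I(W;Y_n)$ over chains of $n$ copies of $K$ with $\mathbb Ec(X_k)\le P$.

A *$\lambda$-code* is a finite input set $S$ with disjoint decoding sets $D_x$ such that $K(D_x|x)\ge1-\lambda$ for every $x\in S$. Put
$$H^*(P,\lambda)=\sup\{H(U):\ U\text{ takes values in a }\lambda\text{-code},\ \mathbb Ec(U)\le P\}.$$

**Theorem 4 (chains reduce to codes).** Let $n\ge2$, $P>0$ and $0<\eta\le\frac12$. Put $\Delta=5h(\eta)+3\eta\,C(P/\eta)$. Then
$$H^*\Big((1-\eta)P,\frac{\eta^2}{n}\Big)-\Delta\ \le\ C_n(P)\ \le\ H^*\Big(\frac{P}{1-\eta},\frac{250\,C(P)}{\eta^6n}\Big)+\Delta .$$

For an application, let each hop be either $d$ uses of a fixed discrete memoryless channel, or the Gaussian channel with inputs restricted to $|x|^2\le dE$ for fixed $E$. We recall a classical fact [6, 7]. For $R$ strictly between the critical rate and capacity, the least maximal error probability of a code of size $\lceil e^{dR}\rceil$ is $e^{-d(\mathsf E(R)+o(1))}$. The reliability function $\mathsf E$ is explicit and strictly decreasing on this interval.

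**Corollary 5.** For these channels and such $R$, if $d\to\infty$ and $(\log n)/d\to\mathsf E(R)$, then $C_n/d\to R$.

All our lower bounds use decode-and-forward, as in [1, 4]. The main novelty is the converse. Under the average power constraint with $d\asymp\log n$, we obtain the order of $C_n$ and the reduction to codes, but no closed form for the constant.

## 3. From chains to codes

### 3.1 Stable rounding

Let $\mathcal W$ be a finite set, and let $\omega=(\omega_w)_{w\in\mathcal W}$ be independent standard exponential variables. For a probability vector $p$, put
$$\Psi(p)=\arg\max_w\,p_w/\omega_w,$$
with ties broken in a fixed order. This is the exponential-clock coupling [8, 9].

Its probability of disagreement is of the order of the total variation distance. Combined with Pinsker's inequality, that bound would lose a square root, and hence the sharp constant. We avoid the loss by requiring the winner to have a margin, as in padded decompositions [10].

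**Lemma 6.** The variable $\Psi(p)$ has law $p$. Let $0<\varepsilon<1$ and $\kappa=(1-\varepsilon)^{-4}$. Let $G(p)$ be the event that the winning score $p_w/\omega_w$ exceeds $\kappa$ times every other score. Then, for every probability vector $q$,
$$\Pr[G(p)^c]\le4\varepsilon,\qquad \Pr[G(p),\ \Psi(p)\ne\Psi(q)]\le D(p\|q)/\varepsilon^2 .$$

*Proof.* For $p_w>0$ and any $\kappa\ge1$, conditioning on $\omega_w$ gives
$$\Pr\Big[\frac{p_w}{\omega_w}>\kappa\frac{p_v}{\omega_v}\ \ \forall v\ne w\Big]=\frac{p_w}{p_w+\kappa(1-p_w)}\ge\frac{p_w}{\kappa}.$$
Taking $\kappa=1$ identifies the law of $\Psi(p)$. Summing over $w$ gives $\Pr[G(p)]\ge(1-\varepsilon)^4\ge1-4\varepsilon$.

Suppose that $G(p)$ holds and $w=\Psi(p)\ne v=\Psi(q)$. Multiplying the inequalities $p_w/\omega_w>\kappa p_v/\omega_v$ and $q_v/\omega_v\ge q_w/\omega_w$, where $q_v>0$, gives $p_wq_v>\kappa p_vq_w$. Hence $w\in A$ or $v\in A'$, where
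$$A=\{i:\sqrt{q_i}<(1-\varepsilon)\sqrt{p_i}\},\qquad A'=\{i:\sqrt{p_i}<(1-\varepsilon)\sqrt{q_i}\}.$$
These sets are disjoint. The probability in question is therefore at most
$$p(A)+q(A')\le\varepsilon^{-2}\sum_i(\sqrt{p_i}-\sqrt{q_i})^2\le\varepsilon^{-2}D(p\|q).\qquad\square$$

**Lemma 7.** Let $W\to X\to Y$, where $W$ is finitely valued and $P_{Y|X}=K$. Put $\delta=I(W;X)-I(W;Y)$. There are random maps $f_\omega,g_\omega$, with $\omega$ independent of $(X,Y)$, such that:

1. $(f_\omega(X),X,Y)$ has the law of $(W,X,Y)$.
2. For every $\lambda>0$, the set $B_\omega=\{x:K(\{y:g_\omega(y)\ne f_\omega(x)\}\,|\,x)>\lambda\}$ satisfies
$$\Pr[X\in B_\omega]\le5(\delta/\lambda)^{1/3}.$$

*Proof.* Let $p_x=P_{W|X=x}$ and $q_y=P_{W|Y=y}$. Set $f_\omega(x)=\Psi(p_x)$ and $g_\omega(y)=\Psi(q_y)$. The first claim follows from Lemma 6.

By the Markov property, $\mathbb ED(p_X\|q_Y)=I(W;X|Y)=\delta$. The event $G(p_X)$ depends only on $(\omega,X)$, so
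$$\lambda\Pr[G(p_X),\,X\in B_\omega]\le\Pr[G(p_X),\,g_\omega(Y)\ne f_\omega(X)]\le\delta/\varepsilon^2 .$$
Thus $\Pr[X\in B_\omega]\le4\varepsilon+\delta/(\lambda\varepsilon^2)$. Take $\varepsilon=(\delta/\lambda)^{1/3}$. If $\delta\ge\lambda$ the claim is trivial, and if $\delta=0$ let $\varepsilon\to0$. $\square$

### 3.2 The upper bound in Theorem 4

The function $C$ is nonnegative, nondecreasing and concave. Hence $m\mapsto mC(P/m)$ is nondecreasing. We may assume $C(P)>0$.

Mutual information is a supremum over finite quantizations, so we may also assume that $W$ is finitely valued. By data processing,
$$\sum_{k=2}^n\big[I(W;X_k)-I(W;Y_k)\big]\le I(W;Y_1)\le C(P).$$
Some hop $(X,Y)=(X_k,Y_k)$ therefore has
$$\delta=I(W;X)-I(W;Y)\le 2C(P)/n.\tag{1}$$

Apply Lemma 7 with $\lambda=250C(P)/(\eta^6n)$, and put $m(\omega)=P_X(B_\omega)$. Then $\mathbb Em\le\eta^2$, so $\Pr[m>\eta]\le\eta$.

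Let $J(\omega)=I(f_\omega(X);Y)$, computed with $\omega$ fixed. We always have $J(\omega)\le C(P)$. Since $\omega$ is independent of $Y$,
$$I(W;Y_n)\le I(W;Y)\le\mathbb EJ(\omega).$$

Fix $\omega$ with $m\le\eta$, and drop the subscript. Revealing whether $X\in B$ gives
$$J\le h(m)+H(f(X)\mid X\notin B)+m\,I(X;Y\mid X\in B).$$
The last term is at most $mC(P/m)\le\eta C(P/\eta)$, and is absent if $m=0$.

For each label $w$ with $\Pr[f(X)=w,X\notin B]>0$, choose $x_w\in f^{-1}(w)\setminus B$ such that
$$c(x_w)\le\mathbb E[c(X)\mid f(X)=w,\ X\notin B].$$
These points are distinct. With decoding sets $g^{-1}(w)$, they form a $\lambda$-code. Give $x_w$ the probability $\Pr[f(X)=w\mid X\notin B]$. The mean cost is at most $P/(1-\eta)$, so
$$H(f(X)\mid X\notin B)\le H^*(P/(1-\eta),\lambda).$$

Averaging over $\omega$,
$$I(W;Y_n)\le H^*(P/(1-\eta),\lambda)+h(\eta)+\eta C(P/\eta)+\eta C(P).$$
The last three terms sum to at most $\Delta$. $\square$

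### 3.3 The lower bound in Theorem 4

In *decode-and-forward* with a code $S$, the source sends $X_1=U\in S$. Each later node decodes to an element of $S$ and sends that element.

**Lemma 8.** If $S$ is a $\lambda$-code and $\gamma=n\lambda\le\frac12$, then decode-and-forward satisfies
$$\mathbb Ec(X_k)\le\mathbb Ec(U)+\gamma\max_Sc,\qquad I(U;Y_n)\ge(1-\gamma)H(U)-h(\gamma).$$

*Proof.* Given $U=u$, all $n$ decodings are correct with probability at least $1-\gamma$. This proves the cost bound.

Let $\hat U$ be the last decision, and let $p,q$ be the laws of $U,\hat U$. Data processing through the event $\{\hat U=u\}$ gives
$$D(P_{\hat U|U=u}\|q)\ge(1-\gamma)\log(1/q_u)-h(\gamma).$$
Average over $u$ and use $\sum_up_u\log(1/q_u)\ge H(U)$. $\square$

The case $n=1$ shows that, for $\lambda\le\frac12$,
$$H^*(P,\lambda)\le\frac{C(P)+\log2}{1-\lambda}\le2C(P)+2.\tag{2}$$

Now let $U$ take values in an $(\eta^2/n)$-code, with $\mathbb Ec(U)\le(1-\eta)P$. Delete the codewords of cost greater than $P/\eta$. Their total probability is at most $\eta$. Let $U'$ be $U$ conditioned on the remaining words, so that $\mathbb Ec(U')\le(1-\eta)P$. Applying (2) to the deleted part gives
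$$H(U)\le H(U')+h(\eta)+2\eta C(P/\eta)+2\eta .$$

By Lemma 8 with $\gamma=\eta^2$, forwarding $U'$ costs at most $P$ per hop. By (2) and $\eta\le\frac12$, it delivers information at least
$$H(U')-\eta C(P)-\eta-h(\eta).$$
Since $\eta\le h(\eta)$, the total loss is at most $\Delta$. This proves Theorem 4. $\square$

*Proof of Corollary 5.* Take $c=0$, so that $H^*$ is the logarithm of the largest code size. With $\eta=1/d$ we have $\Delta=O(1)$, and both error levels in Theorem 4 are $e^{-d(\mathsf E(R)+o(1))}$. Since $\mathsf E$ is strictly decreasing, both code sizes are $e^{d(R+o(1))}$. $\square$

## 4. The packing entropy

Allowing countable supports does not change $\mathcal H_d$: condition on $|U|\le R$ and let $R\to\infty$. The function $F_d$ is increasing and concave, with $F_d(0+)=0$ and $F_d(u)\ge\frac12\min(1,u)$.

**Lemma 9.**

**(a)** For $0<\varepsilon<1$, $\ \mathcal H_d((1-\varepsilon^2)u)\ge(1-\varepsilon)\mathcal H_d(u)$.

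**(b)** $F_d(u)/12\le\mathcal H_d(u)\le12F_d(u)$. The lower bound is achieved by a variable with $|U|^2\le\max(4,u)$.

**(c)** For fixed $d$ and $u\to0$, $\ \mathcal H_d(u)=u\log(e\tau_d/u)+o(u)$.

**(d)** For fixed $d$ and $u\to\infty$, $\ \mathcal H_d(u)=\frac d2\log(2\pi eu/d)+\log\nu_d+o(1)$.

**(e)** $\mathcal H_1$ is given by the formula in Theorem 2.

The extremal problem in (e) also appears in [11], in a different context.

*Proof.* We use two volume bounds. A separated subset of a ball of radius $R$ has at most $(2R+1)^d$ points, and a maximal one has at least $R^d$ points.

We also use Gibbs' inequality in the form
$$\mathcal H_d(u)\le tu+\log\Theta(t),\qquad \Theta(t)=\sup_S\sum_{x\in S}e^{-t|x|^2},\tag{3}$$
where $t>0$ and $S$ ranges over finite separated sets.

**(a)** Translate an admissible $U$ to have mean zero, and choose a support point $x_0$ with $|x_0|^2\le u$. Replace $U$ by $x_0$ with probability $\varepsilon$. The new variance is at most
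$$(1-\varepsilon)u+\varepsilon(1-\varepsilon)|x_0|^2\le(1-\varepsilon^2)u.$$
The new entropy is at least $(1-\varepsilon)H(U)$ by concavity. Recentre the new variable.

**(b)** Let $J=\lfloor2|U|\rfloor$, so that $\mathbb EJ\le\mathbb EJ^2\le4u$. At most one support point has $J=0$. For $j\ge1$, at most $(j+2)^d\le(1+j)^{2d}$ support points have $J=j$. The geometric law maximizes entropy at a given mean, so Jensen's inequality gives
$$H(U)\le H(J)+2d\,\mathbb E\log(1+J)\le(2d+1)\log(1+4u)+4u\log\Big(1+\frac1{4u}\Big)\le12F_d(u).$$

For the lower bound with $u\ge2$, take $U$ uniform on a maximal separated subset of the ball of radius $\sqrt u$. Then $H(U)\ge\frac d2\log u\ge F_d(u)/8$.

For $u<2$, take a maximal separated subset of the ball of radius $2$ that contains $0$. Spread mass $u/4$ uniformly over its nonzero points, of which there are at least $2^{d-1}$, and put the rest at $0$. Then
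$$H(U)\ge\frac u4\Big(d\log2+\log\frac2u\Big),\qquad F_d(u)\le u\Big(2d+\log\frac2u\Big).$$
Hence $H(U)\ge F_d(u)/12$.

**(c)** Put mass $1-u$ at the origin and spread mass $u$ uniformly over a kissing configuration. The entropy is $h(u)+u\log\tau_d$, which proves the lower bound.

For the upper bound we show that
$$\Theta(t)\le1+(\tau_d+o(1))e^{-t}\qquad(t\to\infty).\tag{4}$$
By compactness there is $\zeta>0$ such that every separated subset of $\{1\le|x|\le1+\zeta\}$ has at most $\tau_d$ points. The volume bound gives $\Theta(1)<\infty$. For $t\ge1$, the points of norm at least $b$ contribute at most $\Theta(1)e^{-(t-1)b^2}$ to the sum in (3).

Let $x_0$ be a point of $S$ nearest the origin. All other points have norm at least $\frac12$.

- If $|x_0|\ge t^{-2}$, the sum is at most $e^{-1/t^3}+\Theta(1)e^{-(t-1)/4}$. This is at most $1$ for large $t$.
- If $|x_0|<t^{-2}$, then $x_0$ contributes at most $1$. The other points within distance $1+\zeta$ of $x_0$ contribute at most $\tau_de^{-t+2/t}$. For large $t$, the remaining points have norm at least $1+\zeta/2$ and contribute $o(e^{-t})$.

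These bounds are uniform in $S$, which proves (4). Now take $t=\log(\tau_d/u)$ in (3).

**(d)** We use two standard facts (see [12, Appendix A]). The largest size $N(R)$ of a separated subset of the ball $B_R$ is $(\nu_d+o(1))\operatorname{vol}B_R$. Also, periodic separated sets have point densities arbitrarily close to $\nu_d$.

As $t\to0$,
$$\Theta(t)\le\int_0^\infty2tRe^{-tR^2}N(R)\,dR=(\nu_d+o(1))(\pi/t)^{d/2}.$$
Taking $t=d/(2u)$ in (3) gives the upper bound.

Conversely, take a periodic separated set with $k$ points in each fundamental parallelepiped, of volume $v$. Let $G\sim N(0,(1-\varepsilon)uI_d/d)$, and let $U$ be uniform on the $k$ points of the cell containing $G$. Since $|U-G|$ is bounded, $\mathbb E|U|^2\le u$ for large $u$. The differential entropy of $G$ is at most the entropy of its cell plus $\log v$, so
$$H(U)\ge\frac d2\log\frac{2\pi e(1-\varepsilon)u}{d}+\log\frac kv .$$
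Let $u\to\infty$, and then let $\varepsilon\to0$ and $k/v\to\nu_d$.

**(e)** For separated $S\subset\mathbb R$, let $a=\min(\{1\}\cup(S\cap[0,\infty)))$. The nonnegative points of $S$, in increasing order, are at least $a,a+1,\dots$. The negative points, in decreasing order, are at most $a-1,a-2,\dots$. Hence
$$\sum_{x\in S}e^{-tx^2}\le\sum_{k\in\mathbb Z}e^{-t(k+a)^2}\le\sum_{k\in\mathbb Z}e^{-tk^2},$$
where the last step is Poisson summation. Equality in (3) is attained by the law proportional to $e^{-tk^2}$ on $\mathbb Z$, with $t$ chosen to make its second moment $u$. $\square$

## 5. Mutual information in the Gaussian chain

Now $c(x)=|x|^2$ and $C(P)=\frac d2\log(1+P/d)\le P/2$. If $\varphi_x$ is the density of $N(x,I_d)$, then
$$\int\min(\varphi_x,\varphi_{x'})=2Q(|x-x'|/2).\tag{5}$$
For $0<\lambda<\frac12$, put
$$r_-(\lambda)=2Q^{-1}(\lambda),\qquad r_+(\lambda)=2\sqrt d+2\sqrt{2\log(1/\lambda)}.$$

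By (5), distinct words of a $\lambda$-code are at distance at least $r_-(\lambda)$. Conversely, Gaussian concentration gives $\Pr[|Z|\ge r_+(\lambda)/2]\le\lambda$. So every finite set with minimum distance at least $r_+(\lambda)$ is a $\lambda$-code. Therefore
$$\mathcal H_d\big(P/r_+(\lambda)^2\big)\le H^*(P,\lambda)\le\mathcal H_d\big(P/r_-(\lambda)^2\big).\tag{6}$$
We will use
$$r_+(\lambda)^2\le8d+16\log(1/\lambda),\qquad r_-(\lambda)^2=8\log(1/\lambda)+O(\log\log(1/\lambda))\quad(\lambda\to0).$$

Suppose that $n$ exceeds a sufficiently large universal constant, $d\le L$, and $n^{-1/12}\le P\le n$. Set
$$\eta=\frac{\min(1,s)}{L^3},\qquad\lambda_0=\frac{\eta^2}{n},\qquad\lambda_1=\frac{250L^2}{\eta^6n}.$$
Then $C(P)\le L^2$, $\log(1/\eta)\lesssim L$ and $\lambda_1\le n^{-1/3}$. Theorem 4 and (6) give
$$\mathcal H_d\Big(\frac{(1-\eta)P}{r_+(\lambda_0)^2}\Big)-\Delta\le C_n(d,P)\le\mathcal H_d\Big(\frac{P}{(1-\eta)r_-(\lambda_1)^2}\Big)+\Delta,\tag{7}$$
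where $\Delta\lesssim\eta L^2=\min(1,s)/L$.

### Proof of Theorems 1(a) and 2

First let $n^{-o(1)}\le P\le n$ and $d=o(L)$. For $i=0,1$,
$$\log(1/\lambda_i)=L+O\big(\log L+\log_+(1/P)\big).$$
Both arguments of $\mathcal H_d$ in (7) are therefore $s(1+O(\xi))$, where
$$\xi=\sqrt{\frac dL}+\frac{\log L+\log_+(1/P)}{L}\to0 .$$
By Lemma 9(a), both values of $\mathcal H_d$ are $(1+o(1))\mathcal H_d(s)$. By Lemma 9(b), $\Delta=o(\mathcal H_d(s))$. This proves the first claim of Theorem 2 in this range. The last claim follows from (7) and Lemma 9(d).

If $d$ and $P$ are fixed, then $\xi=O(L^{-1/2})$. Hence $\xi s\log(1/s)=o(s)$, and (7) with Lemma 9(c) gives
$$C_n=s\log(e\tau_d/s)+o(s).$$
This is Theorem 1(a).

It remains to treat $P>n$. We show that both $C_n$ and $\mathcal H_d(s)$ are $(1+o(1))\frac d2\log P$.

For $C_n$, the upper bound is $C(P)$. For the lower bound, note that $r_+(n^{-2})^2\le40L$. The ball of radius $\sqrt P$ therefore contains an $n^{-2}$-code with at least $(P/(40L))^{d/2}$ words. All these words meet the power constraint. Apply Lemma 8 to the uniform distribution on them.

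For $\mathcal H_d$, the volume bound gives $\mathcal H_d(s)\ge\frac d2\log s$. Since $r_+(1/n)^2\le24L$, inequalities (6) and (2) give
$$\mathcal H_d(s)\le H^*(3P,1/n)\le\frac{C(3P)+\log2}{1-1/n}.\qquad\square$$

### Proof of Theorem 3

Put $\sigma=P/(d+L)$.

*Upper bound.* Since $C_n\le P/2$, it suffices to prove $C_n\lesssim F_d(\sigma)$. Let $A$ be a large universal constant. If $L\le Ad$, then
$$C_n\le C(P)\le\frac d2\log\big(1+(1+A)\sigma\big)\lesssim F_d(\sigma).$$
Otherwise $n$ is large, $d\le L$ and $\sigma\ge P/(2L)$. There are three cases.

- If $P>n$, then $\sigma\ge\sqrt P$, so $C(P)\le d\log(1+\sigma)\le F_d(\sigma)$.
- If $P<n^{-1/12}$, then $F_d(\sigma)\ge\sigma\log(1/\sigma)\ge P/24\ge C_n/12$.
- In the remaining range, $r_-(\lambda_1)^2\ge2L$. Then (7) and Lemma 9(b) give $C_n\le12F_d(2\sigma)+\Delta\lesssim F_d(\sigma)$.

*Lower bound.* Let $\gamma_0$ be a small universal constant. Set
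$$b=\log_+(1/\sigma),\qquad\gamma=\gamma_0e^{-3b},\qquad a=48\log(e/\gamma_0),$$
$$r^2=a(d+L+b),\qquad u=\frac{P}{2r^2}.$$
Then $r\ge r_+(\gamma/n)$. Moreover,
$$\min(1,u)\ge\frac{e^{-b}}{2a(1+b)}\ge\frac{e^{-3b/2}}{4a},$$
so $\sqrt\gamma\le4a\sqrt{\gamma_0}\,\min(1,u)$. Since $a\sqrt{\gamma_0}\to0$ as $\gamma_0\to0$, we can fix $\gamma_0$ so that
$$\gamma\le\tfrac14\min(1,u),\qquad h(\gamma)\le2\sqrt\gamma\le F_d(u)/48 .$$

Take $U$ from Lemma 9(b), and forward $rU$. By Lemma 8, each hop has power at most
$$r^2\big(u+\gamma\max(4,u)\big)\le2r^2u=P.$$
The information delivered is at least $(\frac1{16}-\frac1{48})F_d(u)$. Hence $C_n\gtrsim F_d(v)$, where $v=P/(d+L+b)$.

If $b\le d+L$, then $F_d(v)\ge F_d(\sigma)/2$. Otherwise $P/(2b)\le v\le e^{-b}$, and $F_d(v)\ge vb\ge P/2$. $\square$

## 6. Total variation and correlation

In this section $P$ is fixed, and no estimate depends on $d$. For the upper bounds put
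$$\lambda=L^6/n,\qquad r=r_-(\lambda),\qquad\text{so that } r^2\sim8L.$$

### Upper bound in Theorem 1(b)

Any event can be approximated by finite unions of rectangles under the measure $P_{WY_n}+P_W\times P_{Y_n}$. We may therefore assume that $W$ is finitely valued.

Choose a hop $(X,Y)$ satisfying (1), so that $\delta\le P/n$, and apply Lemma 7. Let $X'$ be a copy of $X$ independent of $(X,\omega)$. The pair $(f_\omega(X),X)$ has law $P_{WX}$, while $(f_\omega(X'),X)$ has law $P_W\times P_X$. Thus
$$T(W;Y_n)\le T(W;X)\le\Pr[f_\omega(X)\ne f_\omega(X')].$$

Two points outside $B_\omega$ with different labels form a $\lambda$-code, so they are at distance at least $r$. Since $\mathbb E|X-X'|^2\le2P$,
$$T(W;Y_n)\le2\Pr[X\in B_\omega]+\frac{2P}{r^2}\le\frac{10P^{1/3}}{L^2}+\frac{2P}{r^2}=(1+o(1))\frac{P}{4L}.$$

### Upper bound in Theorem 1(c)

The second moments of $\mathbb E[W|X_1],\mathbb E[W|Y_1],\mathbb E[W|X_2],\dots$ are nonincreasing and lie in $[0,1]$. Hence there is a hop $(X,Y)$ at which the functions $\alpha(X)=\mathbb E[W|X]$ and $\beta(Y)=\mathbb E[W|Y]$ satisfy
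$$\mathbb E(\alpha(X)-\beta(Y))^2=\mathbb E\alpha(X)^2-\mathbb E\beta(Y)^2\le1/n .$$

Put $\ell(x)=\mathbb E(\alpha(x)-\beta(x+Z))^2$, so that $\mathbb E\ell(X)\le1/n$. Since $\Pr[|X|^2\le2P]\ge\frac12$, there is a point $x_0$ with $|x_0|^2\le2P$ and $\ell(x_0)\le2/n$.

For $|x-x_0|\le r$, integrate the inequality
$$(\alpha(x)-\alpha(x_0))^2\le2(\alpha(x)-\beta(y))^2+2(\alpha(x_0)-\beta(y))^2$$
against $\min(\varphi_x,\varphi_{x_0})$. By (5), this measure has mass at least $2\lambda$. We obtain
$$(\alpha(x)-\alpha(x_0))^2\le\frac{\ell(x)+\ell(x_0)}{\lambda}.$$

Let $A=\{|X|>r-\sqrt{2P}\}$. Then $\Pr[A]\le a$, where $a=P/(r-\sqrt{2P})^2\sim s$. On $A^c$ we have $|X-x_0|\le r$, so
$$\Pr[A^c]\operatorname{Var}(\alpha(X)\mid A^c)\le\frac{3}{n\lambda}=\frac3{L^6}.$$

Write $M(t)=\int_0^t(w^*)^2$. Conditional Jensen gives
$$\mathbb E[\alpha(X)^2;A]\le\mathbb E[W^2;A]\le M(a).$$
Since $\mathbb E\alpha(X)=0$, Cauchy–Schwarz gives
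$$\mathbb E[\alpha(X);A^c]^2=\mathbb E[\alpha(X);A]^2\le aM(a).$$
Combining these three estimates,
$$\rho^2(W|Y_n)\le\mathbb E\alpha(X)^2\le M(a)+\frac{aM(a)}{1-a}+\frac3{L^6}.$$

The function $M$ is increasing and concave, with $M(0)=0$ and $M(1)=1$. Hence $M(a)\sim M(s)$ and $M(s)\ge s$. The right side is therefore $(1+o(1))M(s)$.

### Lower bounds in Theorem 1(b) and (c)

Put
$$\gamma=L^{-4},\qquad\mu^2=8\log(n/\gamma),\qquad p=P/\mu^2-\gamma.$$
For large $n$ we have $0<p\le s$, and $p\sim s$.

Let $V=\operatorname{sign}W$ on an event of probability $p$ on which $|W|$ is largest, randomizing ties. Let $V=0$ otherwise. Send $\mu Ve_1$ by decode-and-forward with the code $\{0,\pm\mu e_1\}$.

The error probability per hop is at most $2Q(\mu/2)\le\gamma/n$. Each hop therefore has power at most $\mu^2(p+\gamma)=P$, and the final decision satisfies $\Pr[\hat V\ne V]\le\gamma$.

Testing on the diagonal gives
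$$T(W;Y_n)\ge T(V;\hat V)\ge1-\sum_j\Pr[V=j]^2-2\gamma\ge2p(1-p)-2\gamma\sim2s.$$
This completes the proof of (b).

For (c), we have $\operatorname{Var}\hat V\le p+\gamma\sim s$. Using $\int_0^sw^*\ge s\,\mathbb E|W|$ and $\sqrt\gamma=o(s)$,
$$\mathbb E[W\hat V]\ge\int_0^pw^*-2\sqrt\gamma=(1-o(1))\int_0^sw^*.$$
This proves the lower bound. The two special cases follow because, as $t\to0$, we have $w^*(t)\to\|W\|_\infty$ for bounded $W$ and $w^*(t)\sim\sqrt{2\log(1/t)}$ for Gaussian $W$. $\square$

**Remark (total power budget).** Suppose only that $\sum_k\mathbb E|X_k|^2\le nP$. For fixed $\varepsilon\in(0,1)$, at least $\varepsilon n$ hops have power at most $P/(1-\varepsilon)$, and the other hops can be absorbed into the relays. Letting $\varepsilon\to0$ shows that the leading terms in Theorem 1 are unchanged.

This applies to the Lipsa–Martins control problem discussed in [1, §5.1]. There $X_0\sim N(0,\sigma_0^2)$ is observed as $W=X_0+Z_0$, so $\mathbb E[X_0|Y_n]=\frac{\sigma_0^2}{1+\sigma_0^2}\mathbb E[W|Y_n]$. The optimal squared correlation with $X_0$ is therefore
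$$(1+o(1))\,\frac{\sigma_0^2}{1+\sigma_0^2}\cdot\frac{P\log\log n}{4\log n}.$$
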